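\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\setlist[enumerate]{label=\roman*),itemsep=0pt}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Aj}{\mathcal{A}_1}
\newcommand{\Ad}{\mathcal{A}_2}
\newcommand{\Er}{\mathrm{E}}
\newcommand{\Rr}{\mathrm{R}}
\newcommand{\fa}{\mathfrak{w}}

\begin{document}

\title{Antipalindromic fixed points of binary morphisms:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
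Ambro\v{z}, Mas\'akov\'a and Pelantov\'a described the primitive binary morphisms whose aperiodic
fixed points contain infinitely many antipalindromes, provided that the morphism is uniform or that
the fixed point also contains infinitely many palindromes. We give a short elementary proof of both
results. It rests on one observation: a symmetry of the language yields a second morphism with the
same fixed points, and the two morphisms can be compared on prefixes. The same argument describes
all primitive binary morphisms with an aperiodic antipalindromic fixed point. It shows that the
conjecture of these authors fails as stated, and holds for aperiodic words once one of their two
classes is slightly enlarged.
\end{abstract}


\section{Introduction}

An infinite word is palindromic if infinitely many of its factors are palindromes. Hof, Knill and
Simon~\cite{HKS} met such words in the spectral theory of Schr\"odinger operators, and asked whether
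those generated by primitive morphisms always come from morphisms of a special shape, forming the
class $\Pc$. Tan~\cite{Tan} gave a positive answer for two letters, and Labb\'e and
Pelantov\'a~\cite{LP} extended it to marked morphisms.

Over the alphabet $\{0,1\}$ one can also reverse a word and exchange its letters at the same time.
Words unchanged by this operation, such as $01$ and $001011$, are antipalindromes. Morphisms
generating infinitely many of them were considered by Labb\'e~\cite{Labbe} and then by Ambro\v{z},
Mas\'akov\'a and Pelantov\'a~\cite{AMP}. The latter authors defined two classes of morphisms, $\Aj$
and $\Ad$, and proved the following for a primitive morphism $\varphi$ with an aperiodic
antipalindromic fixed point $\bu$:
\begin{itemize}
\item
  if $\varphi$ is uniform, then $\varphi$ or $\varphi^2$ has a conjugate in $\Aj$;
\item
  if $\varphi$ is not uniform and $\bu$ is also palindromic, then $\varphi$ or $\varphi^2$ lies in
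  $\Ad$, and its defining word is an antipalindrome.
\end{itemize}
Their proofs, the only ones known to us, depend on Klouda's description of bispecial
factors~\cite{Klouda}. The second also uses Tan's theorem, letter frequencies, the Fine--Wilf
theorem and a long case analysis.

We reprove both statements (Theorems~\ref{thm:uniform} and~\ref{thm:nonuniform}) with none of these
tools. We need only the basic properties of primitive morphisms and of aperiodic words, and the fact
that commuting words are powers of one word. Instead of examining long antipalindromes, we show that
two morphisms $g$ and $h$ derived from $\varphi$ have the same two fixed points. In the uniform case
this says that $g=h$, which gives the first statement. In the non-uniform case a comparison of
prefixes shows that $g$ and $h$ agree on $01$ and $10$, and a single commutation gives the second.

Several ingredients come from earlier work. The passage to the leftmost and rightmost conjugates and
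the use of their conjugacy word $q$ follow~\cite{Tan,LP,AMP}. That $q$ is an antipalindrome, and the
relation between the two conjugates in the uniform case, were obtained in~\cite{AMP} by other means.
Lemma~\ref{lem:cut} is a weak form of recognizability~\cite{Mosse}. We prove it by the minimal rank
argument familiar from the theory of codes~\cite{BPR}, applied to the flower automaton; see~\cite{BPRes}
for the use of this automaton in recognizability. Lemma~\ref{lem:prefix} is related to Holub's
theorem on binary equality sets with two generators~\cite{Holub}, which we do not use.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:language} constructs the second
morphism. The two theorems are stated in Section~\ref{sec:main}, where the uniform case is also
settled. The non-uniform case is treated in Section~\ref{sec:proof}. Section~\ref{sec:comments} is
not needed for these proofs. It records what the same argument says about the conjecture
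of~\cite{AMP}.


\section{Preliminaries}\label{sec:prelim}

\subsection{Finite words}

All words are over $\{0,1\}$, the symbol $a$ always denotes a letter, and $\varepsilon$ is the empty
word. We write $|w|$ for the length of $w$ and $|w|_a$ for the number of letters $a$ in $w$. Two
words commute if and only if they are powers of a common word~\cite{Lothaire}.

The involutive antimorphisms $\Rr$ and $\Er$ are given by
\[
\Rr(w_1\cdots w_n)=w_n\cdots w_1,\qquad \Er(w_1\cdots w_n)=(1-w_n)\cdots(1-w_1).
\]
A \emph{palindrome} is a word fixed by $\Rr$, and an \emph{antipalindrome} is a word fixed by $\Er$.
Only $\varepsilon$ is both. The Thue--Morse morphism $\Theta\colon0\mapsto01,\ 1\mapsto10$ is
injective, has image $\{01,10\}^*$, and satisfies $\Er\Theta=\Theta\Rr$ and $\Rr\Theta=\Theta\Er$.

\subsection{Infinite words and morphisms}

The set of factors of an infinite word $\bu$ is its \emph{language} $\Lc(\bu)$. We call $\bu$
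\emph{palindromic}, or \emph{antipalindromic}, if $\Lc(\bu)$ contains infinitely many palindromes,
or antipalindromes. A word $w$ is \emph{right special} in a language if both $w0$ and $w1$ belong to
it. An infinite word is \emph{aperiodic}, that is, not eventually periodic, if and only if it has
arbitrarily long right special factors~\cite{MH}.

A morphism $\psi$ is \emph{uniform} if $|\psi(0)|=|\psi(1)|$. It is \emph{primitive} if for some $n$
both $\psi^n(0)$ and $\psi^n(1)$ contain both letters. For primitive $\psi$, let $\Lc(\psi)$ be the
set of factors of the words $\psi^n(a)$. The following facts are standard~\cite{Queffelec}. All
positive powers of $\psi$ and all its fixed points have the language $\Lc(\psi)$. Every word of
$\Lc(\psi)$ can be prolonged within $\Lc(\psi)$ on both sides. Finally, $\Lc(\psi)$ is
\emph{uniformly recurrent}: each of its words occurs in all its sufficiently long words.

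In particular, every factor of an antipalindromic fixed point of $\psi$ occurs in an
antipalindromic factor, so the language is closed under $\Er$. In the same way, the language of a
palindromic fixed point is closed under $\Rr$.

Morphisms $\psi$ and $\xi$ are \emph{conjugate} if, possibly after interchanging them, there is a
word $r$ such that $r\psi(w)=\xi(w)r$ for all $w$. The same relation then holds for $\psi^2$ and
$\xi^2$, with $\xi(r)r$ in place of $r$. By induction, $\xi^n(a)$ is a cyclic shift of $\psi^n(a)$.
Hence, if $\psi$ is primitive, then so is $\xi$, and $\Lc(\xi)=\Lc(\psi)$; indeed, a word with two
disjoint occurrences in $\psi^n(a)$ occurs in $\xi^n(a)$, and vice versa.

\subsection{Classes $\Aj$ and $\Ad$}

\begin{df}[\cite{AMP}]\label{df:classes}
  Class $\Aj$ consists of the morphisms
  \[
  0\mapsto ps,\qquad 1\mapsto\Er(p)s,
  \]
  where $p\neq\varepsilon$ and $s$ is an antipalindrome. Class $\Ad$ consists of the morphisms
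  \[
  0\mapsto\Theta\big((\fa\Rr(\fa))^k\fa\big),\qquad
  1\mapsto\Theta\big((\Rr(\fa)\fa)^\ell\,\Rr(\fa)\big),
  \]
  where $\fa\neq\varepsilon$ and $k,\ell\geq0$.
\end{df}


\section{Languages closed under an antimorphism}\label{sec:language}

We first show that a long right special word ends at a boundary between images of letters.

\begin{lem}\label{lem:cut}
  Let $\psi$ be a primitive morphism such that $\psi(a)$ begins with $a$ for $a=0,1$, and let
  $w\in\Lc(\psi)$ be right special and sufficiently long. Then $w$ is a suffix of a word in
  $\psi(\{0,1\}^*)$, and every $y$ with $wy\in\Lc(\psi)$ is a prefix of a word in $\psi(\{0,1\}^*)$.
\end{lem}

\begin{proof}
  Take two directed cycles which have a single vertex $o$ in common and whose edges, read from $o$,
  spell $\psi(0)$ and $\psi(1)$. Every word of $\Lc(\psi)$ labels a path in this graph. Two edges
  with different labels leave $o$, and just one edge leaves any other vertex. So a path is
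  determined by its first vertex and its label.

  Let $S(v)$ be the set of last vertices of the paths labelled $v$. Then $S(xv)\subseteq S(v)$ and
  $|S(vx)|\leq|S(v)|$ for all words $x$ and $v$. Choose $v\in\Lc(\psi)$ with $|S(v)|$ minimal. Every
  sufficiently long word of $\Lc(\psi)$ contains $v$, and so attains the same minimum. Thus
  $|S(w0)|=|S(w1)|=|S(w)|$, which means that each vertex of $S(w)$ has outgoing edges with both
  labels. Hence $S(w)=\{o\}$. A path labelled $wy$ is therefore at $o$ after reading $w$, and both
  claims follow.
\end{proof}

From now on, $\varphi$ is a primitive morphism with an aperiodic fixed point $\bu$, and
$\Lc=\Lc(\bu)$. We have $\varphi(01)\neq\varphi(10)$, since otherwise $\varphi(0)$ and $\varphi(1)$
would be powers of one word and $\bu$ would be periodic. As long as the two images of letters begin
with the same letter, move that letter to their ends. Each move shortens the longest common prefix
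of the images of $01$ and $10$. So we reach a conjugate $\varphi_L$ whose two images begin with
different letters. Moving letters in the other direction, we reach a conjugate $\varphi_R$ whose two
images end with different letters.

Put $g=\varphi_L^2$ and $f=\varphi_R^2$. Then $g(a)$ begins with $a$ and $f(a)$ ends with $a$. There
are words $q_1,q_2$ such that $q_1g(w)=\varphi^2(w)q_1$ and $q_2\varphi^2(w)=f(w)q_2$ for all $w$.
With $q=q_2q_1$ we get
\begin{equation}\label{eq:conj}
  q\,g(w)=f(w)\,q\qquad\text{for all } w.
\end{equation}
In particular, $qg(a)$ ends with $aq$, and if $q=\varepsilon$, then $g=f=\varphi^2$. The morphism
$g$ has the two fixed points $\bu_a=\lim g^n(a)$. Both have the language $\Lc$, so both are
aperiodic.

\begin{lem}\label{lem:same}
  Let $\Lc$ be closed under $T\in\{\Rr,\Er\}$, and let $h$ be the morphism $TfT$. Then $T(q)=q$.
  Moreover, for $a=0,1$, the word $h(a)$ begins with $a$, the word $qh(a)$ ends with $aq$, and
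  $h(\bu_a)=\bu_a$.
\end{lem}

\begin{proof}
  As $f(T(a))$ ends with $T(a)$, the word $h(a)$ begins with $a$. Similarly, $(TgT)(a)$ ends with
  $a$. From $h^n=Tf^nT$ we see that $h$ is primitive and that $\Lc(h)=T(\Lc)=\Lc$. Applying $T$
  to~\eqref{eq:conj} gives
  \begin{equation}\label{eq:conjT}
    T(q)\,h(w)=(TgT)(w)\,T(q)\qquad\text{for all } w.
  \end{equation}

  Fix $n\geq1$. Take a right special word $w\in\Lc$ with $|w|\geq|q|$, so long that
  Lemma~\ref{lem:cut} applies to both $g^n$ and $h^n$. Then $w$ is a suffix of some word $g(v)$,
  hence of $qg(v)=f(v)q$, so $w$ ends with $q$. By~\eqref{eq:conjT}, the same reasoning for $h$
  shows that $w$ ends with $T(q)$. Thus $T(q)=q$, and~\eqref{eq:conjT} now shows that $qh(a)$ ends
  with $aq$.

  Next, choose a word $y$ which begins with $a$, is longer than $g^n(a)$ and $h^n(a)$, and satisfies
  $wy\in\Lc$. By Lemma~\ref{lem:cut}, both $g^n(a)$ and $h^n(a)$ are prefixes of $y$, so one is a
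  prefix of the other. As $n$ was arbitrary, $\lim h^n(a)=\bu_a$.
\end{proof}


\section{Antipalindromic fixed points}\label{sec:main}

The following are the two main theorems of~\cite{AMP}. There the conclusions are stated for
$\varphi$ or $\varphi^2$; we show that $\varphi^2$ always works.

\begin{thm}\label{thm:uniform}
  If a primitive uniform binary morphism $\varphi$ has an aperiodic antipalindromic fixed point,
  then $\varphi^2$ is conjugate to a morphism in class $\Aj$.
\end{thm}

\begin{proof}
  The language $\Lc$ is closed under $\Er$. By Lemma~\ref{lem:same}, $q$ is an antipalindrome, and
  $(\Er f\Er)(1)=\Er(f(0))$ is a prefix of $\bu_1$. So is $g(1)$, which has the same length. Hence
  $g(1)=\Er(f(0))$.

  The longest common suffix of $qg(0)$ and $qg(1)$ is $q$. Since $g(0)$ and $g(1)$ are different
  words of equal length, it follows that $g(0)=pq$ with $p\neq\varepsilon$. Now~\eqref{eq:conj}
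  gives $f(0)=qp$, and so $g(1)=\Er(p)q$. Thus $g\in\Aj$.
\end{proof}

\begin{thm}\label{thm:nonuniform}
  If a primitive non-uniform binary morphism $\varphi$ has an aperiodic fixed point which is both
  palindromic and antipalindromic, then $\varphi^2$ belongs to class $\Ad$, with $\fa$ an
  antipalindrome.
\end{thm}


\section{Proof of Theorem~\ref{thm:nonuniform}}\label{sec:proof}

In this section $\varphi$ is non-uniform, $\Lc$ is closed under $\Er$, and $h=\Er f\Er$. Palindromes
will enter only at the very end. Counting letters gives
\[
|\varphi^2(0)|-|\varphi^2(1)|
=\big(|\varphi(0)|_0+|\varphi(1)|_1\big)\big(|\varphi(0)|-|\varphi(1)|\big),
\]
and the first factor is positive because $\varphi$ has a fixed point. Hence
\[
|g(0)|=|h(1)|\neq|g(1)|=|h(0)|.
\]
Let $\Xc$ be the set of aperiodic infinite words $\bx$ with $g(\bx)=h(\bx)$. By
Lemma~\ref{lem:same}, it contains $\bu_0$ and $\bu_1$.

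\begin{lem}\label{lem:prefix}
  Every word in $\Xc$ begins with $01$ or $10$.
\end{lem}

\begin{proof}
  Let $A_a$ be the shorter and $B_a$ the longer of the words $g(a)$ and $h(a)$. Then $|A_0|=|A_1|$
  and $|B_0|=|B_1|$. One of $g,h$ maps $0,1$ to $A_0,B_1$, and the other maps them to $B_0,A_1$. Let
  $P_a$ be the prefix of $B_a$ of length $|B_a|-|A_a|$; it begins with $a$.

  For $w\neq\varepsilon$, let $\tau(w)$ be the letter of $qw$ which precedes its last $|q|$ letters.
  (If $q=\varepsilon$, this is just the last letter of $w$.) Since $qA_a$ and $qB_a$ end with $aq$,
  we have
  \[
  \tau(A_a)=\tau(B_a)=a\qquad\text{and}\qquad\tau(A_aw)=\tau(B_aw)=\tau(w).
  \]

  The set $\Xc$ contains words beginning with either letter. So it suffices to take two words of
  $\Xc$ with prefixes $0^i1$ and $1^j0$, where $i,j\geq1$, and to show that $i=j=1$. Their images
  give
  \begin{align}
    A_0^iB_1\cdots&=B_0^iA_1\cdots,\label{eq:zero}\\
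    A_1^jB_0\cdots&=B_1^jA_0\cdots.\label{eq:one}
  \end{align}
  By symmetry it is enough to rule out $i\geq2$, so suppose that $i\geq2$.

  If $A_0^i$ were a prefix of $B_0$, then~\eqref{eq:zero} would give $A_0^iB_1=B_0A_0^i$, and
  applying $\tau$ would give $1=0$. Hence $B_0$ is a prefix of $A_0^i$, and so $B_0=A_0P_0$.
  By~\eqref{eq:zero}, $A_0^{i-1}$ is a prefix of $B_0^{i-1}$. Comparing the prefixes of length
  $|B_0A_0^{i-1}|$ in~\eqref{eq:zero}, we obtain the second of the equalities
  \begin{equation}\label{eq:P}
    A_0P_0=B_0,\qquad A_0^iP_1=B_0A_0^{i-1}.
  \end{equation}
  They show that $\tau(P_0)=\tau(P_1)=0$.

  If also $j\geq2$, the same argument applied to~\eqref{eq:one} would give $\tau(P_0)=\tau(P_1)=1$.
  Thus $j=1$, and~\eqref{eq:one} gives $A_1B_0=B_1A_0$. So $B_0$ ends with $A_0$, that is,
  $B_0=P_0A_0$. By~\eqref{eq:P}, the words $P_0$ and $A_0$ commute, and
  $A_0^iP_1=P_0A_0^i=A_0^iP_0$. This is impossible, as $P_0$ and $P_1$ begin with different letters.
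\end{proof}

\begin{prop}\label{p:form}
  There are $k,\ell\geq0$ and $p\neq\varepsilon$ such that $p,q\in\{01,10\}^*$ and
  \[
  g(0)=(cd)^kc,\qquad g(1)=(dc)^\ell d,\qquad\text{where}\quad c=pq,\quad d=\Er(p)q.
  \]
\end{prop}

\begin{proof}
  By Lemma~\ref{lem:prefix}, $\bu_0$ begins with $01$ and $\bu_1$ begins with $10$. Then $g(01)$ and
  $h(01)$ are prefixes of $\bu_0$ of equal length, so $g(01)=h(01)$. Likewise $g(10)=h(10)$. Hence
  deleting the first two letters of a word in $\Xc$ leaves a word in $\Xc$. By
  Lemma~\ref{lem:prefix} again, $\bu_0$ and $\bu_1$ are concatenations of the blocks $01$ and $10$.

  The words $g(0)h(1)$ and $h(0)g(1)$ commute, because
  \[
  g(0)h(1)\cdot h(0)g(1)=g(0101)=h(0101)=h(0)g(1)\cdot g(0)h(1).
  \]
  So they are powers of a word $z$. Neither is a square, since in each the two halves begin with
  different letters. The exponents are therefore odd, say $2k+1$ and $2\ell+1$, and $|z|$ is even.
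  Writing $z=cd$ with $|c|=|d|$, we get
  \[
  g(0)=(cd)^kc,\qquad h(1)=(dc)^kd,\qquad g(1)=(dc)^\ell d.
  \]

  The words $cd$ and $dc$ are prefixes of $g(01)$ and $g(10)$, so they lie in $\{01,10\}^*$. Suppose
  that $|c|$ is odd. Then any two adjacent letters of $c$, or of $d$, form a block in one of $cd$
  and $dc$, and so they differ. This forces $c=(01)^m0$ and $d=(10)^m1$ for some $m$. Then $g(01)$
  is a power of $01$, and $\bu_0=\lim g^n(01)$ is periodic, a contradiction. Thus $|c|$ is even and
  $c,d\in\{01,10\}^*$.

  The longest common suffix of $qg(0)$ and $qg(1)$ is $q$. These words end with the different words
  $c$ and $d$ of equal length. So $q$ is the longest common suffix of $c$ and $d$, and $c=pq$ with
  $p\neq\varepsilon$. A block is determined by its last letter, hence $p,q\in\{01,10\}^*$. Finally,
  by~\eqref{eq:conj}, $f(0)$ begins with $qp$. So $h(1)=\Er(f(0))$ ends with $\Er(p)q$, which means
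  that $d=\Er(p)q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonuniform}]
  The language $\Lc$ is closed under both $\Er$ and $\Rr$. By Lemma~\ref{lem:same}, $q$ is both an
  antipalindrome and a palindrome. So $q=\varepsilon$ and $\varphi^2=g=f$. In
  Proposition~\ref{p:form} we then have $c=\Theta(\fa)$ for some $\fa\neq\varepsilon$, and
  $d=\Er(c)=\Theta(\Rr(\fa))$. Thus $\varphi^2\in\Ad$.

  By Lemma~\ref{lem:same} with $T=\Rr$, the word $\Rr(g(0))$ is a prefix of $\bu_0$, and so it
  equals $g(0)$. As $g(0)$ begins and ends with $c$, we get $\Rr(c)=c$, that is,
  $\Theta(\Er(\fa))=\Theta(\fa)$. Hence $\fa$ is an antipalindrome.
\end{proof}

\begin{rem}
  Whether or not $\varphi$ is uniform, closure under both $\Er$ and $\Rr$ gives in this way that
  $\varphi^2=g$ and that $g(0)$ and $g(1)$ are palindromes. Such a morphism is in class $\Pc$, so
  $\varphi^2$ itself lies in $\Aj\cap\Pc$ or in $\Ad\cap\Pc$.
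\end{rem}


\section{Summary and comments}\label{sec:comments}

It is conjectured in~\cite{AMP} that whenever a primitive binary morphism $\varphi$ has an
antipalindromic fixed point, $\varphi$ or $\varphi^2$ has a conjugate in $\Aj\cup\Ad$. Since
Proposition~\ref{p:form} makes no use of palindromes, it decides this question as well.

Let $\Ad'$ be the class of morphisms
\[
0\mapsto(cd)^kc,\qquad 1\mapsto(dc)^\ell d,\qquad\text{with}\quad c=ps,\quad d=\Er(p)s,
\]
where $k,\ell\geq0$, the words $p\neq\varepsilon$ and $s$ lie in $\{01,10\}^*$, and $s$ is an
antipalindrome. Class $\Ad$ is the case $s=\varepsilon$.

\begin{thm}\label{thm:all}
  For an aperiodic fixed point $\bu$ of a primitive binary morphism $\varphi$, the following are
  equivalent:
  \begin{enumerate}
  \item $\bu$ is antipalindromic;
  \item $\Lc(\bu)$ is closed under $\Er$;
  \item $\varphi^2$ is conjugate to a morphism $\psi\in\Aj\cup\Ad'$.
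  \end{enumerate}
\end{thm}

\begin{proof}
  We saw in Section~\ref{sec:prelim} that i) implies ii). The proofs of Theorem~\ref{thm:uniform}
  and Proposition~\ref{p:form} use only ii), so ii) implies iii).

  Assume iii); we argue as in the proofs for $\Aj$ and $\Ad$ in~\cite{AMP}. Put $X=\{0,1\}$ if
  $\psi\in\Aj$, and $X=\{01,10\}$ otherwise. In both cases the words $c=ps$ and $d=\Er(p)s$ satisfy
  $\Er(c)s=sd$ and $\Er(d)s=sc$. This gives
  \[
  \Er(\psi(v))\,s=s\,\psi(\Er(v))
  \]
  for $v\in X$, and hence for all $v\in X^*$. So if $v\in X^*\cap\Lc(\psi)$ is a nonempty
  antipalindrome, then $s\psi(v)$ is a longer antipalindrome in $X^*$. It lies in $\Lc(\psi)$,
  because $v$ can be prolonged to the left and both images of letters end with $s$. Starting from
  $v=01$, we obtain infinitely many antipalindromes in $\Lc(\psi)=\Lc(\bu)$.
\end{proof}

The class $\Ad'$ cannot be replaced by $\Ad$, even if higher powers of $\varphi$ are allowed.

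\begin{ex}
  The choice $p=0110$, $s=01$, $k=0$, $\ell=1$ gives the primitive morphism $\psi\in\Ad'$ with
  \[
  \psi(0)=011001,\qquad\psi(1)=100101\,011001\,100101.
  \]
  Since $00,01\in\Lc(\psi)$, all the words $\psi^n(0)$ are right special. So the fixed points of
  $\psi$ are aperiodic, and by the last part of the preceding proof they are antipalindromic. We
  show that no power $\psi^n$ with $n\geq1$ has a conjugate in $\Aj\cup\Ad$.

  For $v\in\{01,10\}^*$ we have $|\psi(v)|=12|v|$. Hence $|\psi^n(1)|=3|\psi^n(0)|$, which excludes
  $\Aj$.

  For a morphism $\xi$ with $\xi(01)\neq\xi(10)$, let $\delta(\xi)$ be the sum of the lengths of the
  longest common prefix and the longest common suffix of these two words. Moving a common first
  letter of $\xi(0)$ and $\xi(1)$ to their ends does not change $\delta$, so conjugate morphisms
  have the same $\delta$. If $\xi\in\Ad$, then $\xi(01)$ and $\xi(10)$ are antipalindromes in
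  $\{01,10\}^*$. The common prefix and the common suffix then have the same even length, and $4$
  divides $\delta(\xi)$.

  On the other hand, $\psi^n(a)$ begins with $a$ and ends with $as_n$, where $s_1=01$ and
  $s_{n+1}=01\psi(s_n)$. As $s_n\in\{01,10\}^*$, we have $|s_{n+1}|=2+12|s_n|$. Therefore
  $\delta(\psi^n)=|s_n|\equiv2\pmod4$, which excludes $\Ad$.
\end{ex}

This parity is the only obstruction. If a morphism in $\Ad'$ has $|s|$ divisible by $4$, then
$s=\Er(t)t$ with $t\in\{01,10\}^*$. Moving $t$ to the front of both images replaces $c$ by
$c'=tp\Er(t)$ and $d$ by $\Er(c')$, and so yields a conjugate in $\Ad$.


\end{document}
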